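\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Shortest paths in degree-weighted scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study shortest paths in the Barab\'asi-Albert network with $N$ nodes and $m\ge2$ links per new node, when the link between nodes $i$ and $j$ has length $w_{ij}=(k_ik_j)^\theta$, $\theta>0$. We prove that the distance between two typical nodes is asymptotic to $\ln N/\lambda_\theta$, where $\lambda_\theta$ is the point at which an explicit operator has spectral radius one. For $m\ge3$ the average shortest path length is asymptotic to $\ln N/\lambda_\theta+2m^\theta\langle k^\theta\rangle$. It has a transition at $\theta=2$, above which it grows as $N^{\theta/2-1}$ with a random prefactor. The small-$\theta$ behavior of $\lambda_\theta$ is found in closed form. The ratio of the weighted to the unweighted path length, previously estimated from simulations as $\langle k\rangle^{2\theta}$, diverges for every $\theta>0$.
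\end{abstract}

\maketitle

\section{Introduction}

Short paths and broad degree distributions are the two best known features of complex networks \cite{WS,BA}. In an unweighted network the second reinforces the first, since hubs serve as shortcuts. Real links also carry weights, and in the airport network, for example, the mean weight of a link grows as a power of the product of the degrees at its ends \cite{Barrat}. When such a weight is a cost, hubs become expensive and shortest paths must go around them. Routing schemes have been designed on this principle \cite{Yan}.

In Ref.~\cite{XWW}, Xu, Wu, and Wang placed the weights $(k_ik_j)^\theta$ on the Barab\'asi-Albert (BA) network. They concluded from simulations that the average shortest path length is about $\langle k\rangle^{2\theta}$ times its unweighted value.

Rigorous results are available for neighboring problems. In Ref.~\cite{BR}, the unweighted BA diameter was shown to be asymptotic to $\ln N/\ln\ln N$. In Refs.~\cite{HZ,Du}, the unweighted typical distance and diameter were found for preferential attachment with degree exponent above $3$, in terms of a spectral radius. Independent random weights were treated in Ref.~\cite{BHH} for the configuration model, and in Ref.~\cite{JK} for preferential attachment with exponent below $3$. In Refs.~\cite{KLL,KLLS}, links of spatial random graphs were penalized by a power of the product of expected degrees, and the growth regimes of the distance were classified. These results do not cover the model of Ref.~\cite{XWW}, whose weights depend on the realized degrees and are therefore correlated with one another and with the growth history.

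In this paper we determine the typical and average distances in that model, with their constants. We start from the observation of Karrer and Newman \cite{KN} that a preferential attachment network with given degrees is a uniform time-ordered matching of stubs. Conditioning on the degrees freezes the weights, and paths can then be counted with a compact operator. Growing two neighborhoods until they meet is the usual method of first passage percolation \cite{BHH}. For the average we must also control every atypical starting node, which we do with $m$ link-disjoint walks toward older nodes.

\section{The model}

\emph{BA graph}: Fix $m\ge2$. We use the sequential rule of Ref.~\cite{BBCS}, which allows multiple links. Nodes $1$ and $2$ are joined by $m$ links. Each node $j=3,\dots,N$ then makes $m$ links, one at a time. Its $r$th link, which we call step $t$, goes to node $i<j$ with probability equal to the current degree of $i$ divided by
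\[
D_t=2m(j-2)+r-1 .
\]
We write $k_i$ for the final degree, $n_i=k_i-m$, $u_i=\sqrt{i/N}$, and $\langle k^\theta\rangle=N^{-1}\sum_ik_i^\theta$.

\emph{Distances}: A link has length $w_{ij}=(k_ik_j)^\theta\geq1$. Let $d(i,j)$ be the least total length of a path from $i$ to $j$, and let
\[
L_\theta=\frac{2}{N(N-1)}\sum_{i<j}d(i,j).
\]

\emph{Transfer operator}: For $0<u<1$ and $k\ge m$ put
\[
p_k(u)=\binom{k-1}{m-1}u^m(1-u)^{k-m}.
\]
Consider states $(u,k,\sigma)$, $\sigma\in\{\mathrm{in},\mathrm{out}\}$, with the measure $\mu$ whose density is $2up_k(u)(k-m)$ for $\sigma=\mathrm{in}$ and $2up_k(u)m$ for $\sigma=\mathrm{out}$. For $\lambda>0$ define $T=T(\lambda)$ on $L^2(\mu)$ by
\begin{align}
(Tf)_{\rm out}(u,k)&=\frac1u\int_0^u du'\sum_{k'}\frac{u'(k'-m)}{m(1-u')}\,p_{k'}(u')\,e^{-\lambda(kk')^\theta}\big[mf_{\rm out}+(k'-m-1)f_{\rm in}\big],\nonumber\\
(Tf)_{\rm in}(u,k)&=\frac1{1-u}\int_u^1du'\sum_{k'}p_{k'}(u')\,e^{-\lambda(kk')^\theta}\big[(m-1)f_{\rm out}+(k'-m)f_{\rm in}\big],\label{T}
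\end{align}
where $f$ is evaluated at $(u',k')$. We show below that the spectral radius $\rho(T)$ equals $1$ at exactly one value $\lambda=\lambda_\theta$.

\medskip
\textbf{Theorem 1.} \emph{Let $m\ge2$ and $\theta>0$. For two uniformly chosen nodes, $d(v,v')/\ln N\to1/\lambda_\theta$ in probability.}

\medskip
\textbf{Theorem 2.} \emph{Let $m\ge3$ and $\theta>0$, or $m=2$ and $0<\theta<2$. With $\simeq$ meaning that the ratio tends to $1$ in probability,
\begin{equation}
L_\theta\simeq\frac{\ln N}{\lambda_\theta}+2m^\theta\langle k^\theta\rangle\simeq
\begin{cases}
\lambda_\theta^{-1}\ln N,&\theta<2,\\
\big[\lambda_2^{-1}+2m^3(m+1)\big]\ln N,&\theta=2,\\
2m^\theta\big(\sum_i\zeta_i^\theta\big)N^{\theta/2-1},&\theta>2,
\end{cases}\label{main}
\end{equation}
where $\zeta_i=\lim_N k_i/\sqrt N$ and, for $\theta>2$, $0<\sum_i\zeta_i^\theta<\infty$ almost surely. For $m=2$ and $\theta\ge2$, $\ln L_\theta/\ln N\to\theta/2-1$ in probability.}

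\medskip
\textbf{Theorem 3.} \emph{As $\theta\to0$,
\begin{equation}
\theta\lambda_\theta e^{\lambda_\theta}\ln\frac{m+1}{m-1}\to1 .\label{small}
\end{equation}}

Since the unweighted length satisfies $L_0\le L_\theta$ for every $\theta>0$, Theorems 2 and 3 give $L_0/\ln N\to0$. Theorem 1 then shows that $L_\theta/L_0\to\infty$ in probability for all $m\ge2$ and $\theta>0$.

Below, $C$ and $c$ are positive constants that may depend on all fixed parameters, and ``whp'' means with probability tending to one.

\section{Structural properties}

Give each node $j\ge3$ $m$ \emph{out-stubs}, identified with its steps, and give each node $i$ $n_i$ \emph{in-stubs}. Each link other than the $m$ initial ones matches an out-stub to an in-stub of an older node. A stub inherits the values of $u$ and $k$ of its node. For an out-stub $t$, let $A_t$ be the number of in-stubs on older nodes minus the number of out-stubs preceding $t$.

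\emph{Degrees}: We use the standard Gamma-function martingales \cite{Mori}. For $a>-m$, step $t$ multiplies the mean of $\Gamma(k+a)/\Gamma(k)$, where $k$ is the current degree of an older node, by $1+a/D_t$. For node $i$ the product of these factors is $u_i^{-a}e^{O(1/i)}$, and it is $1+O(1-u_i)$ when $u_i\ge1/2$. Hence
\begin{equation}
\mathbb E k_i^a\le Cu_i^{-a}\quad(a>-m),\qquad
\mathbb E[k_i^a;\,n_i\ge1]\le Cu_i^{-a}(1-u_i)\quad(a>0).\label{mom}
\end{equation}
For the second bound with $u_i\geq1/2$, subtract the initial value $\Gamma(m+a)/\Gamma(m)$.

\medskip
\textbf{Lemma 1.} \emph{Fix $\gamma,\eta\in(0,1)$. There is a constant $B$ such that, for large $N$, the following hold with probability at least $1-\eta$ and with deterministic error terms.}

(i) \emph{For each $k$ and each rational interval $I$, the fraction of nodes with $k_i=k$ and $u_i\in I$ is $\int_I2up_k(u)du+o(1)$.}

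(ii) \emph{Uniformly in $t$, $A_t=2mNu_t(1-u_t)+o(N)$ and $A_t\ge Nu_t(1-u_t)/B$.}

(iii) \emph{$k_1,k_2\ge\sqrt N/B$, and $n_i=0$ for $i>N-N^{1/3}$.}

(iv) \emph{Each of the following sums is at most $BN$:}
\[
\sum_iu_i^{-m}k_i^{1-m},\qquad\sum_{n_i\ge1}\frac{k_i^{2-\gamma}}{(1-u_i)^{3/2}},\qquad\sum_{n_i\ge1,\ u_i>1/2}\frac{k_i^{1+m/\gamma}}{1-u_i}.
\]

\emph{Proof.} Parts (iii) and (iv) follow from Eq.~(\ref{mom}) and Markov's inequality.

For (i), write $k^{(a)}=k(k+1)\cdots(k+a-1)$. Once two distinct nodes are present, each step multiplies the mean of $k_i^{(a)}k_{i'}^{(b)}$ by $1+(a+b)/D_t$. If $u_i\to u>0$ and $u_{i'}\to u'>0$, the final mean therefore tends to $m^{(a)}u^{-a}\,m^{(b)}u'^{-b}$. These are the moments of independent variables with laws $p_\cdot(u)$ and $p_\cdot(u')$, and they determine these laws. Chebyshev's inequality gives (i).

For (ii), let $X_j$ be the final total degree of nodes $1,\dots,j-1$, so that $A_t=X_j-D_t$ for $t$ on node $j$. This total starts from $2m(j-2)$ and evolves like a single degree. The same computation with $a=1,2,-1$ gives
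\[
\mathbb EX_j=2m\sqrt{jN}e^{O(1/j)},\qquad \operatorname{Var}X_j\le C(\mathbb EX_j)^2/j,\qquad\mathbb E(X_j-1)^{-1}\le C/\sqrt{jN}.
\]
The first two relations and monotonicity in $j$ give the uniform asymptotics of $A_t$. It remains to prove the lower bound near $u=0$ and $u=1$.

For large $B'$ we have $\mathbb P(X_j<\sqrt{jN}/B')\le C\min(1/j,1/B')$. The sum over $j=3,6,12,\dots$ is $O(\ln B'/B')$. Outside an event of this probability, $X_j\ge Nu_j/(2B')$ for all $j$. As $D_t\le2mNu_t^2$, the bound follows for small $u_t$.

At the other end, $A_t\ge m(N-j)+1-J_j$, where $J_j=\sum_{i\ge j}n_i$. Equation (\ref{mom}) gives $\mathbb P(J_{N-2l}>l)\le Cl/N$. Summing over dyadic $l\le\epsilon N$, we find that $J_j\le N-j$ for all $j\ge(1-\epsilon)N$, except with probability $O(\epsilon)$. For these $j$, $A_t\ge N-j\ge N(1-u_t)$. $\square$

\medskip
We also need the following familiar behavior of the empirical moments:
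\begin{equation}
\langle k^\theta\rangle=O_{\mathbb P}(1)\ \ (\theta<2),\qquad\langle k^2\rangle\simeq m(m+1)\ln N,\qquad\langle k^\theta\rangle\simeq N^{\theta/2-1}\sum_i\zeta_i^\theta\ \ (\theta>2).\label{kmom}
\end{equation}
The first relation follows from Eq.~(\ref{mom}). For the second, let $S_j$ be the sum of $k(k+1)$ over the nodes just after $j$ is added. Let $b_j=\prod(1+2/D_t)=cj[1+O(1/j)]$, the product running over the steps made so far. Then $S_j/b_j-\sum_{i\le j}m(m+1)/b_i$ is a martingale. Its $j$th increment has variance at most $Cj^{-3}\sum_{i\le j}(j/i)^{3/2}\le Cj^{-3/2}$, so it converges, and $S_N\simeq m(m+1)N\ln N$. For the third, the martingale with $a=1$ shows that $\zeta_i$ exists. Equation (\ref{mom}) gives $\mathbb E(k_i/\sqrt N)^\theta\le Ci^{-\theta/2}$, which is summable, and $\mathbb E\zeta_1^{-1}<\infty$ by Fatou's lemma, so that $\zeta_1>0$.

Since $\eta$ is arbitrary, \emph{from now on we condition on a degree sequence satisfying} (i)--(iv).

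\emph{Matching}: A growth history has probability $\prod_i[(k_i-1)!/(m-1)!]/\prod_tD_t$, which depends only on the degrees. Label the in-stubs of each node at random. The matching is then uniform among those that join each out-stub to an in-stub of an older node \cite{KN}.

To \emph{reveal} a stub is to look up its partner. Given a set $F$ of revealed pairs, the other stubs are \emph{free} and their matching is again uniform. A node is \emph{untouched} if all its stubs are free. Let $p_F(s,t)$ be the conditional probability that a free in-stub $s$ is matched to a free out-stub $t$, and put
\[
\kappa(s,t)=\kappa(t,s)=\frac{\mathbf 1\{u_s<u_t\}}{2m\,u_t(1-u_s)} .
\]
We set $\kappa=0$ for two stubs of the same kind.

\medskip
\textbf{Lemma 2.} \emph{Fix $\epsilon>0$. The following hold uniformly in $F$, $s$, and $t$.}

(a) \emph{If $|F|\le N^{3/4}$ and $\epsilon\le u_s<u_t\le1-\epsilon$, then $p_F=[1+o(1)]\kappa/N$.}

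(b) \emph{If $|F|\le N^{1/4}$, then $p_F\le C\kappa/N$.}

(c) \emph{If $|F|\le N^{1/4}$ and $u_s\le1/2<u_t\le1-\epsilon$, then $p_F\ge c/N$.}

\emph{Proof.} Define $A^F_t$ like $A_t$, counting free stubs only, so that $A_t-|F|\le A_t^F\le A_t$. The remaining matching can be generated by letting the free out-stubs choose in order, each uniformly among its $A^F_t$ available in-stubs. Thus, as in Ref.~\cite{KN},
\begin{equation}
p_F(s,t)=\frac1{A^F_t}\prod_{t'}\Big(1-\frac1{A^F_{t'}}\Big),\label{prod}
\end{equation}
where $t'$ runs over the free out-stubs that precede $t$ and lie on nodes younger than that of $s$.

In case (a), property (ii) gives $\sum_{t'}1/A^F_{t'}=\int_{u_s}^{u_t}du/(1-u)+o(1)$. The product is therefore $[1+o(1)](1-u_t)/(1-u_s)$, as required. In case (c), $A^F_{t'}\ge c\sqrt{jN}$ for $t'$ on node $j$, so the sum is bounded and the product is bounded below.

For (b), take any out-stub $t'$, no later than $t$, on a node younger than that of $s$. The $A^F_{t'}$ in-stubs available just before $t'$ play symmetric roles afterwards, so $p_F\le1/A^F_{t'}$. If $u_t\le1/2$, choose $t'=t$. If $u_s>1/2$, choose the first out-stub after the node of $s$. Otherwise choose the first out-stub with $u>1/2$. In all three cases (ii) and (iii) give $A_{t'}\ge cNu_t(1-u_s)$ and $A_{t'}\ge cN^{1/3}\gg|F|$. $\square$

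\medskip
\emph{The operator}: Let $V$ replace the value of a function at a stub by the sum of its values at the other stubs of the same node. It acts in the same way on the states $(u,k,\sigma)$, with multiplicities $k-m$ and $m$. It is self-adjoint, and $\|k^{-1}V\|\le1$. Equation (\ref{T}) says that $T$ is $V$ followed by the integral operator with kernel $\kappa\,e^{-\lambda(kk')^\theta}$. The densities of in-stubs and out-stubs are $2m(1-u)$ and $2mu$, so
\[
\iint\kappa^2\,d\mu\,d\mu=2\iint_{u<u'}\frac{du\,du'}{u'(1-u)}=\frac{\pi^2}3 .
\]
Since $k'e^{-\lambda(kk')^\theta}$ is bounded, $T$ is Hilbert-Schmidt, and it is norm continuous in $\lambda$. The spectral radius is continuous on compact operators, so $\rho(T(\lambda))$ is continuous. By positivity, $\rho(T(\lambda'))\le e^{-(\lambda'-\lambda)}\rho(T(\lambda))$ for $\lambda'>\lambda$.

To show that $\lambda_\theta$ exists and is unique, it remains to find one $\lambda$ with $\rho>1$. Let $f$ be the indicator of $\{\mathrm{in},\ u<1/2,\ k\le K\}$. Keeping only the terms that pass through $\{\mathrm{out},\ u>1/2,\ k=m\}$, we get
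\[
T^2f\ge c\,e^{-2\lambda(mK)^\theta}f\int_0^{1/2}u\sum_{k\le K}(k-m)(k-m-1)p_k(u)\,du ,
\]
with $c$ depending only on $m$. The unrestricted sum is $m(m+1)(1-u)^2/u^2$, so the integral diverges as $K\to\infty$. Taking $K$ large and then $\lambda$ small gives $\rho>1$.

Finally we discretize. Divide $[1/K,1-1/K)$ into intervals $I$ of length $1/K$. A \emph{class} is a set of stubs or states with given $I$, $k\le K$, and $\sigma$; the empty ones, with $k=m$ and $\sigma=\mathrm{in}$, are omitted. Let $\kappa_K$ be the infimum of $\kappa$ on each pair of classes, and zero outside the classes. Let $T_K$ be $T$ with $\kappa_K$ in place of $\kappa$. Dominated convergence gives $\|T_K-T\|\to0$, and hence $\rho(T_K)\to\rho(T)$. The operator $T_K$ is a finite nonnegative matrix on functions that are constant on classes, and it vanishes on their orthogonal complement.

\section{Shortest path length}

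\emph{Lower bound}: Fix $\lambda>\lambda_\theta$. Let $q(s,t)=q(t,s)$ be the maximum of $p_F(s,t)$ over $|F|\le N^{1/4}$, with $q=0$ for pairs that cannot be matched. Consider the matrices
\[
Q=q\,e^{-\lambda(kk')^\theta},\qquad Q_K=N^{-1}\kappa_K\,e^{-\lambda(kk')^\theta},
\]
indexed by stubs. We claim that
\begin{equation}
\lim_{K\to\infty}\limsup_{N\to\infty}\|(Q-Q_K)V\|=0.\label{HS}
\end{equation}

As $\max(k,k')e^{-\lambda(kk')^\theta}\le C/(kk')$, it suffices to bound the sum over pairs $(s,t)$ of $(q-\kappa_K/N)^2/(kk')^2$. By Lemma 2(b), the in-stubs of node $i$ contribute at most
\[
\frac{Cn_i}{k_i^2N^2(1-u_i)^2}\sum_{j>i}\frac Nj\le\frac{C\,\mathbf 1\{n_i\ge1\}}{Nu_i(1-u_i)} .
\]
By (iv) the sum of these bounds is $O(1)$, which also gives $\|Q\|\le C$. The nodes with $u_i\notin[\epsilon,1-\epsilon]$ contribute $O(\sqrt\epsilon)$.

For the other in-stubs, $Nq$ and $\kappa_K$ are bounded by a constant $C_\epsilon$. Pairs with a degree above $K$, with $u_t\ge1-1/K$, or with both ends in one interval then contribute at most $C_\epsilon/K+o(1)$. On the remaining pairs, $|Nq-\kappa_K|\le C_\epsilon/K+o(1)$ by Lemma 2(a). Letting $N\to\infty$, $K\to\infty$, and $\epsilon\to0$ proves Eq.~(\ref{HS}).

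Choose $n$ with $\|T^n\|<1$. The operator $Q_KV$ also reduces to a matrix on classes, so (i) gives $\|(Q_KV)^n\|\to\|T_K^n\|$ as $N\to\infty$. By Eq.~(\ref{HS}), $\|(QV)^n\|$ is bounded away from $1$ from above for large $N$; that is, $\|(QV)^n\|\le1-c$. Therefore $\sum_l\|(QV)^l\|\le C$.

A path of length at most $R=O(\ln N)$ has at most $R$ links, and by (iii) it avoids the initial links. By the chain rule, a specified self-avoiding sequence of such stub pairs is present with probability at most the product of the corresponding $q$'s. Consequently
\[
\mathbb E\,\#\{(v,v'):v\ne v',\ d(v,v')\le R\}\le e^{\lambda R}\sum_{l\ge0}\big\langle\mathbf 1,(QV)^lQ\mathbf 1\big\rangle\le CNe^{\lambda R}.
\]
Taking $R=(1-\delta)\ln N/\lambda$, with $\lambda$ close to $\lambda_\theta$ and $\delta$ small, we obtain the following for every $\epsilon>0$:
\begin{equation}
\text{whp, all but $o(N^2)$ pairs have } d\ge(1-\epsilon)\ln N/\lambda_\theta .\label{lower}
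\end{equation}

\emph{Blocks and rounds}: For the upper bound we explore the matching. A \emph{block} is a rule that starts from one free stub, reveals a bounded number of stubs, and marks a bounded number of free stubs on previously untouched nodes as \emph{output}. A \emph{round} takes a list of $Z\le N^{2/3}$ free stubs and runs a block from each in turn, skipping those that are no longer free. Listed and marked stubs are called \emph{pending}.

\medskip
\textbf{Lemma 3.} \emph{Suppose that, given the past, each block has mean output at least $\nu-o(1)$, and each revealed stub is matched to any given pending stub with probability at most $C/N$. Fix $0<\nu'<\nu$. With probability at least $1-2e^{-cZ}$, the round ends with at least $\nu'Z$ free output stubs.}

\emph{Proof.} Credit each skipped block with the output $\nu$. By the Azuma-Hoeffding inequality, the credited total is at least $(\nu-\epsilon)Z$ except with probability $e^{-cZ}$. There are $O(Z)$ revelations, and each hits a pending stub with conditional probability $O(Z/N)=o(1)$. So there are at most $\epsilon Z$ hits, except with probability $e^{-cZ}$. Each hit removes one output or causes one skip. At least $[\nu-(2+\nu)\epsilon]Z$ outputs remain. $\square$

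\medskip
A round \emph{fails} if it misses its target $\nu'Z$. Otherwise we keep exactly $\lceil\nu'Z\rceil$ outputs as the next list.

Now fix $\lambda<\lambda_\theta$ and $K\ge m+2$ with $\rho(T_K)>1$. We build a block that multiplies the number of stubs at rate $\lambda$, using a selection argument familiar from first-birth problems \cite{Kingman}.

Consider the branching process in which a stub of class $\tau$ is matched to class $\tau'$ with probability $\kappa_K(\tau,\tau')\mu(\tau')$, and has no children with the remaining probability. Its children are the other stubs of the new node, at distance $(kk')^\theta$. The matrix $T_K$ is the mean offspring matrix of this process, discounted by $e^{-\lambda\times\text{length}}$.

We have $\limsup_n(\operatorname{tr}T_K^n)^{1/n}>1$. Every closed sequence of classes contributing to the trace contains an in-class, because out-stubs lead to strictly older intervals. Moreover, the total length of $n$ steps takes at most $(n+1)^{K^2}$ values. Hence there are an in-class $\tau$, an integer $n$, and a length $\ell>0$ with the following property. A stub of class $\tau$ has on average
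\[
\nu>e^{\lambda\ell}
\]
descendants of class $\tau$ in generation $n$ at distance exactly $\ell$.

The \emph{growth block} imitates these $n$ generations in the network. It continues whenever the partner belongs to a class and lies on an untouched node, and it marks the descendants just described. Suppose that $|F|\le N^{3/4}$. By (i) and Lemma 2(a), each transition has at least its branching probability minus $o(1)$, and two stubs of the block are matched to each other with probability $O(1/N)$. So Lemma 3 applies, with $\nu'=e^{\lambda\ell}$.

We also use two sets of connecting nodes:
\[
\mathcal Y=\Big\{k=m,\ 1-\frac1K<u<1-\frac1{2K}\Big\},\qquad\mathcal O=\Big\{k=m+2,\ \frac1{2K}<u<\frac1K\Big\}.
\]
By (i), both have size of order $N$. A block \emph{to $\mathcal Y$} reveals an in-stub and, if it reaches an untouched node of $\mathcal Y$, marks another out-stub there. This is possible because $m\ge2$. A block \emph{to $\mathcal O$} likewise reveals an out-stub on $\mathcal Y$ and marks the second in-stub of a node of $\mathcal O$. A block \emph{to $\tau$} reveals an in-stub on $\mathcal O$ and marks an in-stub of class $\tau$ on the node reached, if there is one and the node was untouched. In every use below, Lemma 2 shows that these blocks satisfy the hypotheses of Lemma 3 with some $\nu>0$.

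\emph{Exploration from a node}: Fix $0<\delta<1/6$ and $0<\gamma<1/(5m+5)$. A \emph{level} is a power of two $x\le N$, large enough that $y=\lceil x^\gamma\rceil$ satisfies $2m\le y<x$. Put $h=y^{m+1}$. At level $x$ a node is \emph{light} if $k\le y$, a \emph{gateway} if $y<k\le x$ and $u\le1/2$, and \emph{blocked} otherwise. By (iii), nodes $1$ and $2$ are not light, so every light node has $m$ out-stubs. The exploration from $v$ has three stages, with all choices made in the order of the labels.

Stage 1. If $k_v>y$ and $u_v\le1/2$, use $v$ itself as the gateway, however large its degree. If $k_v>y$ and $u_v>1/2$, the exploration fails. If $v$ is light, try walks $r=1,\dots,m$ in turn. Walk $r$ starts at $v$ and always follows the $r$th out-stub of the current node. It succeeds on reaching a gateway, and fails on reaching a blocked node or after $h$ steps. The walks move to older nodes and never share an out-stub. The exploration fails if all of them fail.

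Stage 2. Run a round to $\mathcal Y$ from $y-m$ free in-stubs of the gateway.

Stage 3. Run a round to $\mathcal O$, a round to $\tau$, and then growth rounds until the list has at least $N^{1/2+\delta}$ stubs. The exploration succeeds if no round fails.

Stages 1 and 2 reveal at most $mh+y\le N^{1/4}$ pairs, and stage 3 reveals $O(N^{1/2+\delta})$ pairs. Lemma 2(b,c) thus covers the first two stages and Lemma 2(a) the third.

\medskip
\textbf{Lemma 4.} \emph{Let $\alpha<m$ and $\theta'>\theta$. If $\gamma$ is small enough, then at every level $x$
\begin{equation}
\frac1N\sum_v\mathbb P(\text{the exploration from $v$ fails})\le Cx^{-\alpha}.\label{fail}
\end{equation}
On success, all nodes carrying the final list, and all nodes from which a stub is revealed in stage 3, have degree at most $K$ and lie within distance
\begin{equation}
R(v,x)=(mk_v)^\theta+Cx^{\theta'}+(1/2+\delta)\ln N/\lambda\label{radius}
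\end{equation}
of $v$.}

\emph{Proof.} Write $z$ for a node. By (iv),
\begin{equation}
\frac1N\sum_{k_z>y,\ u_z>1/2}\frac{k_z}{1-u_z}\le Bx^{-m},\qquad\frac1N\sum_{z\text{ blocked}}\frac{n_z}{1-u_z}\le Cx^{-1+\gamma}.\label{blocked}
\end{equation}
The first inequality handles the starting nodes that fail at once.

Let $v$ be light, and condition on the earlier walks. By Lemma 2(b) and Eq.~(\ref{blocked}), a step from $z$ lands on a blocked node with probability at most $Cx^{-1+\gamma}/u_z$. Any step lands on a given older node $z$ with conditional probability at most
\[
a_z=\frac{Cn_z}{Nu_z(1-u_z)} .
\]
The first two sums in (iv), used for $u_z\le1/2$ and $u_z>1/2$ respectively, give
\[
\sum_{z\text{ light}}a_z\le\sum_{z\text{ light}}\frac{a_z}{u_z}\le Cy^m .
\]
The walk visits $z$ with probability at most $ha_z$. It is therefore stopped by a blocked node with probability at most $Cx^{-1+\gamma}(u_v^{-1}+hy^m)$. Since node indices decrease along the walk, it passes through $h$ further light nodes with probability at most $(Cy^m)^h/h!\le(C/y)^h\le C/x$.

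Each walk thus fails with conditional probability at most $Cx^{-1+\gamma}y^{2m+1}/u_v$. We raise this to the power $m$ and use $N^{-1}\sum_{v\text{ light}}u_v^{-m}\le By^{m-1}$. The averaged failure probability of stage 1 is at most $Cx^{-m+O(\gamma)}$.

The first lists of stages 2 and 3 have at least $cy$ stubs, and the later lists grow geometrically. By Lemma 3 these stages fail with probability at most $Ce^{-cy}$. This proves Eq.~(\ref{fail}).

If $v$ is its own gateway, the output of stage 2 lies within distance $(mk_v)^\theta$ of $v$. Otherwise it lies within $hy^{2\theta}+(yx)^\theta+(mx)^\theta\le Cx^{\theta+O(\gamma)}$. The next two rounds add a constant. Each growth round adds $\ell$, and there are at most $(1/2+\delta)\ln N/(\lambda\ell)+1$ of them. The nodes inside a block lie within a constant distance of its start. This gives Eq.~(\ref{radius}). $\square$

\medskip
\emph{Joining two explorations}: Each exploration is a function of the matching. Run those for $(v,x)$ and $(v',x')$, each as if the other had not been run. Given their outcomes, the matching is uniform among those containing the union of their revealed pairs. Suppose that both succeed, with final lists $\Lambda$ and $\Lambda'$. We show that
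\begin{equation}
d(v,v')\le R(v,x)+R(v',x')+2K^{2\theta}\label{join}
\end{equation}
except with probability $Ce^{-cN^{2\delta}}$.

If the lists share a stub, or if a stub of one list belongs to a pair revealed in stage 3 of the other exploration, Eq.~(\ref{join}) follows from Lemma 4. Otherwise all but $N^{1/4}$ stubs of each list are free. Run a round to $\mathcal Y$ from the free stubs of $\Lambda$. It reveals partners of in-stubs only, so it does not use $\Lambda'$. It yields $cN^{1/2+\delta}$ free out-stubs except with probability $2e^{-cN^{1/2+\delta}}$. Reveal these one by one. By Lemma 2(a), until the first success each is matched into $\Lambda'$ with conditional probability at least $cN^{-1/2+\delta}$. A success joins the two lists by two links, which proves the claim.

Let $x_v$ be the least level at which the exploration from $v$ succeeds, or $\infty$ if there is none. There are $O(N^2\ln^2N)$ pairs of explorations. Hence whp, for all $v$ and $v'$ simultaneously,
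\begin{equation}
d(v,v')\le(1+2\delta)\frac{\ln N}\lambda+(mk_v)^\theta+(mk_{v'})^\theta+Cx_v^{\theta'}+Cx_{v'}^{\theta'}.\label{upper}
\end{equation}

\emph{Proof of Theorem 1.} For a uniform node $v$, $k_v$ is bounded in probability because the mean degree is at most $2m$, and so is $x_v$ by Eq.~(\ref{fail}). Letting $\lambda\uparrow\lambda_\theta$ and $\delta\downarrow0$ in Eq.~(\ref{upper}) gives the upper bound, and Eq.~(\ref{lower}) is the lower bound. $\square$

\medskip
\emph{Proof of Theorem 2.} Take $1<\alpha'<\alpha<m$. By Eq.~(\ref{fail}) and a union bound, whp every $x_v$ is at most $x_*=2N^{1/\alpha'}$. Also
\[
\mathbb E\,\frac1N\sum_vx_v^{\theta'}\mathbf 1\{x_v\le x_*\}\le C\sum_{\text{levels }x\le x_*}x^{\theta'-\alpha}.
\]
We may take $\alpha$ and $\alpha'$ close to $m$, and $\theta'$ close to $\theta$. Then $N^{-1}\sum_vx_v^{\theta'}$ is $O_{\mathbb P}(1)$ if $\theta<m$. If $\theta\ge m$, it is whp at most $N^{\theta/m-1+\epsilon}$, for any prescribed $\epsilon>0$.

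In the first case this term is negligible compared with $\ln N$. In the second case, if $m\ge3$, it is negligible compared with $\langle k^\theta\rangle\ge k_1^\theta/N\ge cN^{\theta/2-1}$. Averaging Eq.~(\ref{upper}) gives the upper bound in the first relation of Eq.~(\ref{main}). For $m=2$ and $\theta\ge2$ it gives $L_\theta\le N^{\theta/2-1+\epsilon}$ whp, for every $\epsilon>0$.

For the lower bound, fix a large $M$. At most a fraction $2m/M$ of the nodes have degree above $M$. We apply Eq.~(\ref{lower}) to the pairs with both degrees at most $M$. For pairs in which exactly one node $v$ has degree above $M$, we use $d\ge(mk_v)^\theta$, which holds because every degree is at least $m$. Thus whp
\[
L_\theta\ge\Big(1-\frac{5m}M\Big)(1-\epsilon)\frac{\ln N}{\lambda_\theta}+2m^\theta\Big(1-\frac{2m}M\Big)\big(\langle k^\theta\rangle-M^\theta\big).
\]
This holds for all $m\ge2$. Letting $M\to\infty$ and $\epsilon\to0$ after $N\to\infty$, and using Eq.~(\ref{kmom}), completes the proof. $\square$

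\section{Weak degree dependence}

We now prove Theorem 3. Write $c_m=\ln[(m+1)/(m-1)]$. Fix $b>0$, define $\lambda$ by $\theta\lambda e^\lambda c_m=b$, and put $\beta=\lambda\theta$. As $\theta\to0$ we have $\lambda\to\infty$ and $\beta\to0$. It suffices to show that $\rho(T(\lambda))\to1/b$, since $\lambda_\theta$ is then trapped between the values of $\lambda$ for any $b<1$ and any $b>1$.

The functions
\[
\phi(z)=(m+1)\sinh(c_mz/2),\qquad\chi(z)=e^{c_mz/2}-\phi(z)
\]
are positive on $(0,1)$, and $\phi(0)=\chi(1)=0$. Differentiation shows that
\begin{equation}
\int_0^z[m\phi+(m+1)\chi]=\frac{2\phi(z)}{c_m},\qquad\int_z^1[(m-1)\phi+m\chi]=\frac{2\chi(z)}{c_m}.\label{eig}
\end{equation}
With $z=u^{2\beta}$, take the test function
\[
f_{\rm out}=\frac{k^{-\beta}\phi(z)}u,\qquad f_{\rm in}=\frac{k^{-\beta}\chi(z)}{1-u},
\]
which is positive and belongs to $L^2(\mu)$.

For $a=0,1,2$, let $E_a(u)$ be the mean of $k^{-2\beta}$ under the law $p_k(u)$ with $m$ replaced by $m+a$. Under this law $k$ has mean $(m+a)/u$ and $1/(k-1)$ has mean $u/(m+a-1)$. Jensen's inequality, applied to $k$ and to $1/k$, gives $E_a(u)=[1+O(\beta)]u^{2\beta}$ uniformly in $u$.

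If $e^{-\lambda(kk')^\theta}$ is replaced by $e^{-\lambda}(kk')^{-\beta}$, the right sides of Eq.~(\ref{T}) become
\[
\frac{e^{-\lambda}k^{-\beta}}u\int_0^u[mE_1\phi+(m+1)E_2\chi]\frac{du'}{u'},\qquad\frac{e^{-\lambda}k^{-\beta}}{1-u}\int_u^1[(m-1)E_0\phi+mE_1\chi]\frac{du'}{u'}.
\]
Since $u^{2\beta}du/u=dz/(2\beta)$, Eq.~(\ref{eig}) shows that these equal $[1+O(\beta)]f/b$. The replacement only increases the kernel, because $(kk')^\theta\ge1+\theta\ln(kk')$. Hence $Tf\le[1+O(\beta)]f/b$. By the Krein-Rutman theorem, the adjoint of $T$ has a nonnegative eigenfunction with eigenvalue $\rho(T)$ whenever $\rho(T)>0$. Pairing it with $f$ gives $\limsup\rho\le1/b$.

For the converse, fix $z_0\in(0,1)$ and put $u_0=z_0^{1/(2\beta)}\to0$. Modify $f$ by evaluating $\phi$ and $\chi$ at $(z-z_0)/(1-z_0)$, and by setting $f=0$ unless $u\ge u_0$ and $k\le u_0^{-2}$. On this support $\theta\ln(kk')=O(1/\lambda)$, so the replacement changes the kernel by a factor $1+O(1/\lambda)$. By Markov's inequality, the cutoff on $k$ lowers $E_a$ by at most $(m+2)u_0$, which is negligible compared with $u^{2\beta}\ge z_0$. The same calculation gives $Tf\ge[1-o(1)](1-z_0)f/b$. Thus $\liminf\rho\ge(1-z_0)/b$, and letting $z_0\to0$ proves Eq.~(\ref{small}). $\square$

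\section{Conclusions}

We have determined the leading behavior of distances in the BA network with link lengths $(k_ik_j)^\theta$. Any positive $\theta$ removes the advantage that hubs give to the unweighted network, and typical distances grow as $\ln N/\lambda_\theta$. For small $\theta$, Eq.~(\ref{small}) gives $\lambda_\theta=\ln(1/\theta)-\ln\ln(1/\theta)-\ln c_m+o(1)$. The average path length has a second contribution, the cost of leaving or entering a hub. For $m\ge3$ this cost is comparable to the typical distance at $\theta=2$ and dominates above it, where the oldest nodes set the prefactor. The factor $\langle k\rangle^{2\theta}$ of Ref.~\cite{XWW} can therefore describe only a finite range of sizes.

For $m=2$ and $\theta\ge2$ we have obtained only the exponent of $L_\theta$. The value $m=3$ used in Ref.~\cite{XWW} is covered for all $\theta>0$. We have not treated the small-world network or the epidemic process studied there. The fluctuations of the distance about $\ln N/\lambda_\theta$ are a natural next question.

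\end{document}
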